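\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{T^*}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}

\title{Bilu--Linial Stability, Linear Programming and the Steiner Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of metric Steiner Tree is $\gamma$-stable if a single tree stays uniquely optimal however the distances are stretched by factors between $1$ and $\gamma$. The problem is trivial for $\gamma\ge 2$, and Freitag, Mohammadi, Potukuchi and Reyzin (2021) left open whether it can be solved in polynomial time for any $\gamma<2$. We answer their question: for every fixed $\gamma>7/5$, we give a linear program of polynomial size that is integral on all $\gamma$-stable metric instances. The resulting algorithm is robust, meaning that it never returns a suboptimal tree. For Euclidean instances of arbitrary dimension, we lower the required stability from $1.562$ to $\sqrt{8/5}<1.265$.

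We also prove that the relaxation is integral when $\gamma>\frac{d-1}{d-2}$ and all Steiner vertices of the optimal tree have degree at least $d$. This bound is tight for every $d\ge5$; in particular, the relaxation can fail for every $\gamma<4/3$. Finally, we show that for some constant $\gamma_0>1$, no polynomial-time algorithm solves all $\gamma_0$-stable metric instances unless $\mathtt{NP}=\mathtt{RP}$.
\end{abstract}

\section{Introduction}

Steiner Tree is one of the basic problems of network design. An instance $(V,R,w)$ consists of a complete graph on a set $V$, positive edge weights $w$, and a set $R\subseteq V$ of at least two \emph{terminals}. The other vertices are \emph{Steiner vertices}. A Steiner tree is a tree that contains every terminal, and we want one of minimum weight. The instance is \emph{metric} if $w$ satisfies the triangle inequality. In the worst case, the problem is $\mathtt{NP}$-hard to approximate within a factor smaller than $96/95$~\cite{CC}. It has a $(\ln 4+\eps)$-approximation~\cite{BGRS}, and ratios below $\ln 4$ were obtained only very recently~\cite{HH}. Here we look for \emph{exact} solutions of instances that are stable in the sense of Bilu and Linial~\cite{BL}.

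\begin{definition}[$\gamma$-perturbation~\cite{BL}]
For $\gamma\ge1$, a $\gamma$-perturbation of $(V,R,w)$ is an instance $(V,R,w')$, not necessarily metric, with $w_e\le w'_e\le\gamma w_e$ for all edges $e$.
\end{definition}

\begin{definition}[$\gamma$-stability~\cite{BL,FMPR}]
An instance is $\gamma$-stable if some tree $\OPT$ is the unique optimal Steiner tree of each of its $\gamma$-perturbations. Equivalently,
\[
 w(T\setminus \OPT)>\gamma\cdot w(\OPT\setminus T)\qquad\text{for every Steiner tree }T\ne\OPT .
\]
\end{definition}

We identify trees with their edge sets and write $w(F)=\sum_{e\in F}w_e$. The two formulations agree because the perturbation least favorable to $\OPT$ stretches exactly the edges of $\OPT$ by $\gamma$.

\paragraph{Motivation.} The costs in a network design problem are usually estimates. Finding the exact optimum is most meaningful when it does not depend on the estimation errors, and stability expresses this condition. Freitag, Mohammadi, Potukuchi and Reyzin~\cite{FMPR} initiated its study for Steiner Tree. In a metric instance only the range $1<\gamma<2$ is of interest, since for $\gamma\ge2$ the optimal tree cannot use a Steiner vertex. They left open whether there is an efficient algorithm for \emph{any} $\gamma<2$.

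\paragraph{Related Work.} Freitag et al.~\cite{FMPR} proved structural properties of stable metric instances and gave algorithms for two special cases. The first is that of $1.562$-stable Euclidean instances, whose optimum they showed to be a spanning tree of the terminals. The second assumes that $\gamma>1.755$ and that no two Steiner vertices are adjacent in the optimum. Ganesh, Maggs and Panigrahi~\cite{GMP} studied a related ``difference approximation'' for Steiner Tree, built on a $4$-approximate local search. For metric TSP, Mihal\'ak et al.~\cite{MSSW} solve $1.8$-stable instances, and Angelidakis~\cite{Ang} showed that the subtour LP is integral on them. Solving stable instances through the integrality of a relaxation is an approach due to Makarychev, Makarychev and Vijayaraghavan~\cite{MMV}, who applied it to Max Cut and Multiway Cut.

The natural relaxation to try for Steiner Tree is the hypergraphic, or directed component, relaxation~\cite{PV,BGRS}. However, solving it exactly is $\mathtt{NP}$-hard~\cite{GORZ}. The standard remedy is to allow only components with boundedly many terminals, which loses a factor $1+\eps$ on the weight of the entire tree~\cite{BD}. An exact algorithm cannot afford this loss.

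\paragraph{Our results.} We settle the question of~\cite{FMPR} and give accompanying lower bounds.
\begin{itemize}
\item \textbf{General metrics:} For every fixed $\gamma>7/5$, a polynomial-size LP is integral on $\gamma$-stable metric instances (Theorem~\ref{thm:main}). This gives a robust polynomial-time algorithm with no assumption on the shape of the optimal tree.
\item \textbf{Large Steiner degrees:} If the Steiner vertices of $\OPT$ have degree at least $d$, any $\gamma>\frac{d-1}{d-2}$ suffices (Theorem~\ref{thm:degree}). For every $d\ge5$, this is the exact threshold of the LP (Theorem~\ref{thm:gap}).
\item \textbf{Euclidean metrics:} We solve $\sqrt{8/5}$-stable instances in every dimension (Theorem~\ref{thm:euclid}).
\item \textbf{Hardness:} For some constant $\gamma_0>1$, there is no polynomial-time algorithm, robust or not, for $\gamma_0$-stable metric instances unless $\mathtt{NP}=\mathtt{RP}$ (Theorem~\ref{thm:hard}).
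\end{itemize}

Our LP cuts a tree into small pieces that may meet at Steiner vertices, so no edge is paid for twice. It also requires such meetings to be rare at every Steiner vertex. The error caused by the cutting is then proportional to the weight that a fractional solution places \emph{outside} $\OPT$, and stability absorbs an error of this kind. This already handles $\gamma=3/2$. To reach $7/5$, we use the fact that a Steiner vertex of degree four becomes profitable to shortcut once it loses an edge.

\paragraph{Organization of material.} Section~\ref{sec:prelim} collects basic consequences of stability, and Section~\ref{sec:lp} defines the LP. Section~\ref{sec:degree} treats large Steiner degrees and Euclidean instances. The main theorem is proved in Section~\ref{sec:main}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:summary} lists open problems. Two auxiliary lemmas are proved in the Appendix.

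\section{Preliminaries and definitions}\label{sec:prelim}

All input instances are metric from now on.

\begin{definition}[robust algorithm~\cite{MMV}]
An algorithm for $\gamma$-stable instances is robust if, on every input, it either returns an optimal solution or correctly reports that the input is not $\gamma$-stable.
\end{definition}

\begin{lemma}\label{lem:connect}
Suppose that the instance is $\gamma$-stable and the edge set $H$ connects all terminals. Then $w(H\setminus\OPT)\ge\gamma\, w(\OPT\setminus H)$, and the inequality is strict if $H\neq\OPT$.
\end{lemma}
\begin{proof}
The claim is clear if $H\supseteq\OPT$. Otherwise $H$ contains a Steiner tree $T\ne\OPT$, and $w(H\setminus\OPT)\ge w(T\setminus\OPT)>\gamma\,w(\OPT\setminus T)\ge\gamma\,w(\OPT\setminus H)$.
\end{proof}

For a Steiner vertex $v$ of $\OPT$, let $a_v$ be the smallest weight, and $\Sigma_v$ the total weight, of the edges of $\OPT$ at $v$. The degree bound below is due to Freitag et al.~\cite{FMPR}.

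\begin{lemma}\label{lem:local}
Suppose that the instance is $\gamma$-stable, and let $v$ be a Steiner vertex of degree $d$ in $\OPT$. Then:
\begin{enumerate}
\item $(d-2)a_v>(\gamma-1)\Sigma_v$, and hence $(2-\gamma)d>2$;
\item every edge $f\notin\OPT$ incident to $v$ has $w_f>(\gamma-1)a_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete $v$ from $\OPT$ and join its nearest neighbor in $\OPT$ to its other $d-1$ neighbors. The new edges weigh at most $\Sigma_v+(d-2)a_v$, and by Lemma~\ref{lem:connect} this exceeds $\gamma\Sigma_v$. The degree bound follows from $\Sigma_v\ge d a_v$.

Now let $f=vu$. If $u$ is a vertex of $\OPT$, then $f$ can replace an edge of $\OPT$ at $v$, so $w_f>\gamma a_v$. Otherwise, replace the vertex $v$ by $u$. The new edges weigh at most $\Sigma_v+d w_f$, so $d w_f>(\gamma-1)\Sigma_v\ge(\gamma-1)d a_v$.
\end{proof}

We fix a terminal $r$ and root every tree that contains $r$ at $r$, unless another root is specified. The \emph{child edges} of a vertex join it to its children. We write $V(F)$ for the set of endpoints of an edge set $F$, and $z_+=\max\{z,0\}$.

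\section{A relaxation of polynomial size}\label{sec:lp}

Fix an integer $h\ge2$, and put $\eps=2/h$ and $k=(2h)^{h+1}$. A \emph{piece} $C$ is a tree with between $1$ and $k$ edges, together with a set $P(C)\subseteq V(C)$ of \emph{ports} and a root $r(C)\in P(C)$. The LP has a variable $x_C\ge0$ for every piece. The \emph{load} of an edge $e$ is $x(e)=\sum_{C\ni e}x_C$. For a vertex $v$, define
\[
 \inn(v)=\sum_{C:\,v\in V(C)}x_C\cdot(\text{number of children of $v$ in $C$}),\qquad
 \out(v)=\sum_{C:\,v\in V(C)\setminus\{r(C)\}}x_C ,
\]
where children are taken with respect to the root $r(C)$. The relaxation $\mathrm{LP}_h$ is given in Figure~\ref{fig:lp}.

\begin{figure}[ht]
\begin{align}
\min:\quad & \sum_e w_e\,x(e)\notag\\
\text{s.t.:}\quad
& \sum_{C:\ r(C)\notin W,\ P(C)\cap W\ne\emptyset}x_C\ge1
   &&\forall\, W\subseteq V\setminus\{r\},\ W\cap R\neq\emptyset,\label{eq:cut}\\
& \inn(v)\ge2\,\out(v) &&\forall\, v\in V\setminus R,\label{eq:balance}\\
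& \sum_{C:\ e\in C,\ v\in P(C)}\frac{x_C}{\deg_C(v)}\le\eps\,x(e)
   &&\forall\, v\in V\setminus R,\ \forall\, e\ni v,\label{eq:rare}\\
& x_C\ge0 &&\forall\, C.\notag
\end{align}
\caption{The relaxation $\mathrm{LP}_h$.}\label{fig:lp}
\end{figure}

Constraints~\eqref{eq:cut} follow the directed component relaxation~\cite{PV,BGRS}, except that ports need not be terminals. Constraints~\eqref{eq:balance} are a metric strengthening of the flow-balance constraints of Koch and Martin~\cite{KM}. Constraints~\eqref{eq:rare} say that a Steiner vertex is seldom a port, except in pieces where its degree is large.

For fixed $h$ there are $|V|^{O(k)}$ pieces. Form a network on $V$ with one extra node for each piece $C$. Give this node an arc of infinite capacity from every port of $C$, and an arc of capacity $x_C$ to $r(C)$. Constraints~\eqref{eq:cut} hold if and only if each terminal other than $r$ can send one unit of flow to $r$. Writing out these flows gives a formulation of polynomial size.

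The next lemma cuts a tree at randomly shifted depths, as in Borchers and Du~\cite{BD}.

\begin{lemma}\label{lem:feasible}
Let $T$ be a tree that contains $r$ and in which every Steiner vertex has degree at least $3$. There is a vector $x^T\ge0$ whose loads form the incidence vector of $T$, that satisfies~\eqref{eq:balance} and~\eqref{eq:rare}, and that satisfies~\eqref{eq:cut} whenever $W$ contains a terminal of $T$.
\end{lemma}
\begin{proof}
Split the child edges of every vertex into groups. If there are at most $2h$ of them, use one group. Otherwise use groups of size between $h$ and $2h$. Choose $j\in\{0,\dots,h-1\}$ uniformly at random, and \emph{mark} the vertices whose depth is $j$ modulo $h$. Take the finest partition of the edges of $T$ such that
\begin{itemize}
\item each group lies in one part, and
\item at each unmarked vertex $v\ne r$ that has children, the first group lies in the same part as the parent edge of $v$.
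\end{itemize}
Each part is a subtree, and we root it at its top vertex. In it, every vertex has at most $2h$ children, and the interior vertices of a downward path are unmarked. So it has depth at most $h$ and at most $k$ edges. Its ports are its terminals and those of its vertices that lie in another part. In particular, its root is a port. Let $x^T_C$ be the probability that the piece $C$ occurs.

The loads are as claimed. A Steiner vertex $v$ of $T$ has $\inn(v)\ge2$ and $\out(v)=1$, which gives~\eqref{eq:balance}. For~\eqref{eq:rare}, suppose that $v$ is unmarked. If it has one group, it is not a port. If it has several, it has degree at least $h$ in each part that contains it. As $v$ is marked with probability $1/h$, the left side of~\eqref{eq:rare} is at most $2/h$ for $e\in T$. For $e\notin T$ it is zero.

Finally, let $W$ contain a terminal $t$ of $T$. Starting at $t$, repeatedly move to the root of the part that contains the parent edge of the current vertex. Every move goes from a port of a piece to its root, and we end at $r\notin W$. So some move leaves $W$, which gives~\eqref{eq:cut}.
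\end{proof}

We call $\mathrm{LP}_h$ \emph{integral} on an instance if the loads of every optimal solution form the incidence vector of a Steiner tree.

\begin{corollary}\label{cor:robust}
The value of $\mathrm{LP}_h$ is at most the weight of an optimal Steiner tree. If, for a fixed $h$, $\mathrm{LP}_h$ is integral on all $\gamma$-stable instances, then these instances have a robust polynomial-time algorithm.
\end{corollary}
\begin{proof}
By shortcutting, some optimal tree has no Steiner vertex of degree less than $3$, so Lemma~\ref{lem:feasible} applies to it. The algorithm solves $\mathrm{LP}_h$. If the loads describe a Steiner tree, that tree is optimal and is returned. Otherwise the instance is not $\gamma$-stable.
\end{proof}

\section{Stable instances with large Steiner degrees}\label{sec:degree}

In this section and the next, the instance is $\gamma$-stable with optimal tree $\OPT$, and $x$ is a feasible solution of $\mathrm{LP}_h$. We split the cost of $x$ as $X+Y$, where
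\[
 X=\sum_C x_C\,w(C\cap\OPT),\qquad Y=\sum_C x_C\,w(C\setminus\OPT).
\]

\subsection{Prices and integrality}

\begin{lemma}\label{lem:criterion}
Suppose that, for some $\lambda<1$, every feasible solution satisfies $w(\OPT)\le X+\lambda Y$. Then $\mathrm{LP}_h$ is integral.
\end{lemma}
\begin{proof}
An optimal solution has $X+Y\le w(\OPT)$, so $Y=0$, and it uses only pieces contained in $\OPT$. For $e\in\OPT$, let $W$ be the vertex set of the subtree below $e$. It contains a terminal, since all leaves of $\OPT$ are terminals. Constraint~\eqref{eq:cut} gives $x(e)\ge1$. As $X\le w(\OPT)$, all these loads equal $1$.
\end{proof}

We first move all ports onto $\OPT$. Let $\phi(v)$ be a vertex of $\OPT$ nearest to $v$, and let $\rho(v)$ be their distance. Thus $\phi(v)=v$ and $\rho(v)=0$ on $V(\OPT)$. For a piece $C$, put
\[
 A_C=C\cup\{v\phi(v):v\in P(C)\setminus V(\OPT)\},\qquad
 U_C=\phi(P(C)),\qquad \rho(C)=\sum_{v\in P(C)}\rho(v).
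\]
The edge set $A_C$ is connected, and $\emptyset\ne U_C\subseteq V(A_C)\cap V(\OPT)$. Also, $A_C\cap\OPT=C\cap\OPT$.

\begin{lemma}\label{lem:anchor}
We have $\sum_C x_C\,\rho(C)\le3\eps Y$. Consequently, $\sum_C x_C\,w(A_C\setminus\OPT)\le(1+3\eps)Y$.
\end{lemma}
\begin{proof}
Let $v$ be a Steiner vertex. Summing~\eqref{eq:rare} over the edges at $v$, and then using~\eqref{eq:balance}, we get
\[
 \sum_{C:\,v\in P(C)}x_C\le\eps\bigl(\inn(v)+\out(v)\bigr)\le3\eps\bigl(\inn(v)-\out(v)\bigr).
\]
Multiply by $\rho(v)$ and sum over $v$. Since $\rho$ vanishes on terminals,
\[
 \sum_Cx_C\,\rho(C)\le3\eps\sum_{v\in V}\rho(v)\bigl(\inn(v)-\out(v)\bigr)
 =3\eps\sum_Cx_C\sum_{\substack{uv\in C\\ u\text{ child of }v}}\bigl(\rho(v)-\rho(u)\bigr).
\]
The difference $\rho(v)-\rho(u)$ is zero if $uv\in\OPT$, and is at most $w_{uv}$ otherwise.
\end{proof}

Let $\emptyset\ne U\subseteq V(\OPT)$. A set $D\subseteq\OPT$ is \emph{$U$-removable} if every component of the forest $\OPT-D$, on the vertex set $V(\OPT)$, meets $U$. A \emph{price vector} is a vector $p\ge0$ on the edges of $\OPT$ such that every Steiner vertex of $\OPT$ is joined to a terminal by edges of price zero. Let $\drop_p(U)$ be the largest price $p(D)$ of a $U$-removable set $D$. The following is a version of the Bridge Lemma of Byrka et al.~\cite{BGRS}.

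\begin{lemma}\label{lem:bridge}
Every price vector $p$ satisfies $p(\OPT)\le\sum_Cx_C\,\drop_p(U_C)$.
\end{lemma}
\begin{proof}
The $U$-removable sets are the independent sets of the cographic matroid of the graph obtained from $\OPT$ by identifying the vertices of $U$. The rank $\mathrm{rk}_U(F)$ of a set $F$ is one less than the number of components of $\OPT-F$ that meet $U$. With $F_t=\{e:p_e>t\}$, the greedy algorithm gives $\drop_p(U)=\int_0^\infty\mathrm{rk}_U(F_t)\,dt$.

Fix $t\ge0$. The forest $\OPT-F_t$ has $|F_t|$ components $K$ that avoid $r$, and each contains a terminal. Add up~\eqref{eq:cut} for the corresponding sets $W=\phi^{-1}(K)$. A piece $C$ is counted for $K$ only if $K$ meets $U_C$ and does not contain $\phi(r(C))\in U_C$. Hence $|F_t|\le\sum_Cx_C\,\mathrm{rk}_{U_C}(F_t)$. Now integrate over $t$.
\end{proof}

Our prices come from a random choice of one child edge at each Steiner vertex, a device also used in~\cite{BGRS}. Take numbers $q_e\in[0,1)$, for $e\in\OPT$, that sum to $1$ over the child edges of each Steiner vertex and vanish on child edges of terminals. Each Steiner vertex of $\OPT$ independently picks one of its child edges according to $q$. Let $L$ be the set of picked edges, and put
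\begin{equation}\label{eq:prices}
 p_e=0\quad\text{for }e\in L,\qquad p_e=\frac{w_e}{1-q_e}\quad\text{for }e\in\OPT\setminus L .
\end{equation}
Following picked edges always leads to a terminal, so $p$ is a price vector. Since $\E[p_e]=w_e$, Lemma~\ref{lem:bridge} gives
\begin{equation}\label{eq:master}
 w(\OPT)\le\sum_Cx_C\,\E[\drop_p(U_C)] .
\end{equation}

\subsection{Integrality above $\frac{d-1}{d-2}$}

\begin{theorem}\label{thm:degree}
Let $d\ge3$ and $\gamma>\frac{d-1}{d-2}$. There is an $h=h(d,\gamma)$ such that $\mathrm{LP}_h$ is integral on every $\gamma$-stable metric instance in which all Steiner vertices of $\OPT$ have degree at least $d$.
\end{theorem}
\begin{proof}
Let each Steiner vertex pick uniformly among its child edges. Then $p_e\le\frac{d-1}{d-2}w_e$ for all $e\in\OPT$. If $D$ is $U_C$-removable, then $(\OPT\setminus D)\cup A_C$ connects all terminals, so Lemma~\ref{lem:connect} gives $\gamma\,w(D\setminus A_C)\le w(A_C\setminus\OPT)$. Therefore
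\[
 p(D)\le p(C\cap\OPT)+\frac{d-1}{(d-2)\gamma}\,w(A_C\setminus\OPT).
\]
By~\eqref{eq:master} and Lemma~\ref{lem:anchor}, $w(\OPT)\le X+\frac{(d-1)(1+3\eps)}{(d-2)\gamma}\,Y$. For large $h$, Lemma~\ref{lem:criterion} applies.
\end{proof}

For $\gamma\ge3/2$, Lemma~\ref{lem:local} shows that all Steiner degrees are at least $5$. Since $3/2>4/3$, we already have a robust algorithm for all $3/2$-stable metric instances.

\subsection{An algorithm for $\sqrt{8/5}$-stable Euclidean instances}

In a Euclidean instance, $V$ is a given finite set of points with rational coordinates and $w$ is the Euclidean distance. The dimension is part of the input. The following lemma is proved in Appendix~\ref{app:star}.

\begin{lemma}\label{lem:star}
Let $v,u_1,\dots,u_d$ be distinct points of a Euclidean space, where $d\ge2$. Then $u_1,\dots,u_d$ have a spanning tree of length at most $\sqrt{2-2/d}\,\sum_i\|u_i-v\|$.
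\end{lemma}

\begin{theorem}\label{thm:euclid}
There is a polynomial-time algorithm that solves $\sqrt{8/5}$-stable Euclidean instances.
\end{theorem}
\begin{proof}
Suppose that $\OPT$ has a Steiner vertex $v$ of degree at most $5$. By Lemma~\ref{lem:star}, its edges can be replaced by new edges of weight at most $\sqrt{8/5}\,\Sigma_v$, contrary to Lemma~\ref{lem:connect}. So all Steiner degrees are at least $6$.

Round every distance up to a multiple of a rational $\delta>0$ that is at most $1/100$ of the smallest distance. This preserves the triangle inequality and is a $1.01$-perturbation. The rounded instance therefore has the same optimal tree, and is $(\sqrt{8/5}/1.01)$-stable. This number exceeds $5/4$, so Theorem~\ref{thm:degree} applies with $d=6$.
\end{proof}

\section{A robust algorithm for stability above $7/5$}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\gamma>7/5$ and $h>160\gamma/(5\gamma-7)$. Then $\mathrm{LP}_h$ is integral on all $\gamma$-stable instances of metric Steiner Tree. Hence, for every fixed $\gamma>7/5$, these instances have a robust polynomial-time algorithm.
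\end{theorem}

Throughout this section, $\theta=7/(5\gamma)<1$. By Lemma~\ref{lem:local}, all Steiner vertices of $\OPT$ have degree at least $4$. Let $Q$ be the set of those whose degree is exactly $4$. For $v\in Q$, let $\sigma_v$ be the total weight of its three child edges. Lemma~\ref{lem:local} gives $\Sigma_v<5a_v$, so $\sigma_v<4a_v$. Every child edge $e$ of $v$ therefore satisfies
\begin{equation}\label{eq:balanced}
 \sigma_v/2<2a_v\le\sigma_v-w_e<3a_v .
\end{equation}

\paragraph{The prices.} A Steiner vertex outside $Q$ picks a child edge uniformly. Its child edges have $q_e\le\frac14$ and $p_e\le\frac43w_e$. For a child edge $e$ of $v\in Q$, put
\[
 q_e=\frac25-\frac{w_e}{5\sigma_v},\qquad \xi_e=\frac{\sigma_v-w_e}{20}.
\]
The three values $q_e$ at $v$ sum to $1$. By~\eqref{eq:balanced}, we have $\frac3{10}<q_e<\frac25$ and $\xi_e<\frac3{20}a_v$. Put $\xi_e=0$ on all other edges. We claim that
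\begin{equation}\label{eq:excess}
 p_e\le\tfrac75w_e+\xi_e\qquad\text{for every }e\in\OPT .
\end{equation}
Only child edges of vertices $v\in Q$ need checking. With $s=w_e/\sigma_v$, it suffices to have $\frac{5s}{3+s}\le\frac{27s+1}{20}$, and this is equivalent to $3(3s-1)^2\ge0$.

Stability pays for the term $\frac75w_e$ as before. The next lemma shows how to pay for the excess $\xi_e$.

\begin{lemma}\label{lem:key}
Let $A$ be a connected edge set and let $\emptyset\neq U\subseteq V(A)\cap V(\OPT)$. Let $N$ be the set of vertices of $Q$ that are incident to an edge of $A\setminus\OPT$. Then
\[
 \E[\drop_p(U)]\le w(A\cap\OPT)+\theta\,w(A\setminus\OPT)+\frac3{10}\sum_{v\in N\cap U}a_v .
\]
\end{lemma}
\begin{proof}
Fix an outcome $L$, and let $D$ be a $U$-removable set of largest price. We may assume that $D\cap L=\emptyset$. For $v\in Q$, let $\xi(v)$ be the sum of $\xi_e$ over the child edges $e$ of $v$ that lie in $D\setminus A$. There are at most two such edges, so
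\begin{equation}\label{eq:xi}
 \xi(v)\le\tfrac3{10}a_v .
\end{equation}

\emph{Step 1: one more removable edge at each vertex of $N\setminus U$.}
Choose a vertex of $U$ in every component of $\OPT-D$. For $v\in N\setminus U$, let $o(v)$ be the first edge on the path from $v$ to the chosen vertex of its component. These edges are distinct and lie outside $D$. If we delete them together with $D$, every remaining component meets $U\cup N\subseteq V(A)$. Define
\[
 D'=\bigl(D\cup\{o(v):v\in N\setminus U\}\bigr)\setminus A,\qquad H=(\OPT\setminus D')\cup A .
\]
Then $H$ is connected and contains all vertices of $\OPT$.

\emph{Step 2: shortcuts at vertices outside $N$.}
Let $M=\{v\in Q\setminus N:\xi(v)>0\}$. For $v\in M$, let $E_v$ be the set of edges of $H$ at $v$. We have $E_v\subseteq\OPT$ since $v\notin N$, and $1\le|E_v|\le3$. Let $t_v$ be the weight of a minimum spanning tree on the neighbors of $v$ in $H$. We claim that
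\begin{equation}\label{eq:bonus}
 \tfrac75w(E_v)-t_v\ge2\xi(v).
\end{equation}
If $|E_v|=1$ then $t_v=0$, and if $|E_v|=2$ then $t_v\le w(E_v)$. In both cases the left side is at least $\frac45a_v$, and~\eqref{eq:xi} proves the claim.

If $|E_v|=3$, the only edge of $D'$ at $v$ is a child edge $e$, and $\xi(v)=\xi_e$. Let $\mu$ be the smallest weight in $E_v$. Joining the nearest neighbor to the other two shows that $t_v\le w(E_v)+\mu$. The set $E_v$ consists of the parent edge and two child edges of total weight $\sigma_v-w_e$. So $w(E_v)\ge\sigma_v-w_e+\mu$ and $\mu\le(\sigma_v-w_e)/2$. This gives
\[
 \tfrac75w(E_v)-t_v\ \ge\ \tfrac25(\sigma_v-w_e)-\tfrac35\mu\ \ge\ \tfrac1{10}(\sigma_v-w_e)=2\xi_e ,
\]
which completes the proof of~\eqref{eq:bonus}.

Split $M$ into $M_1$ and $M_2$ according to the parity of the depth in $\OPT$, and fix $i\in\{1,2\}$. No two vertices of $M_i$ are adjacent in $H$. So we may replace all the stars $E_v$, $v\in M_i$, by their spanning trees at once, and the terminals stay connected. None of the inserted edges lies in $\OPT$, because $\OPT$ has no triangle. Lemma~\ref{lem:connect} gives
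\[
 w(A\setminus\OPT)+\sum_{v\in M_i}t_v\ \ge\ \gamma\Bigl(w(D')+\sum_{v\in M_i}w(E_v)\Bigr).
\]
Multiply by $\theta$, use $\theta t_v\le t_v$ and~\eqref{eq:bonus}, and average over $i$. We obtain
\begin{equation}\label{eq:stab}
 \theta\,w(A\setminus\OPT)\ \ge\ \tfrac75w(D')+\sum_{v\in Q\setminus N}\xi(v).
\end{equation}

\emph{Step 3: averaging at vertices of $N\setminus U$.}
For $v\in N\setminus U$, let $s(v)=p_{o(v)}$ if $o(v)\in A$, and $s(v)=w_{o(v)}$ otherwise. The edges $o(v)$ are distinct and outside $D$, so, using~\eqref{eq:excess} in the second line,
\begin{align*}
 p(D\cap A)+\sum_{v:\,o(v)\in A}s(v)&\le p(A\cap\OPT),\\
 p(D\setminus A)+\sum_{v:\,o(v)\notin A}s(v)&\le\tfrac75w(D')+\sum_{v\in Q}\xi(v).
\end{align*}
Adding these and applying~\eqref{eq:stab} and~\eqref{eq:xi}, we get
\[
 \drop_p(U)\le p(A\cap\OPT)+\theta\,w(A\setminus\OPT)+\frac3{10}\sum_{v\in N\cap U}a_v
   +\sum_{v\in N\setminus U}\bigl(\xi(v)-s(v)\bigr).
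\]
The sets $A$, $U$ and $N$ do not depend on $L$, and $\E[p(A\cap\OPT)]=w(A\cap\OPT)$. It remains to show that $\E[\xi(v)]\le\E[s(v)]$ for each $v\in N\setminus U$.

Suppose that $j$ child edges of $v$ lie outside $A$. Then $\xi(v)\le\frac{3j}{20}a_v$ in every outcome. Consider the event that $v$ picks one of these $j$ edges and that the parent edge of $v$ is not in $L$. All values $q_e$ are at most $\frac25$, so by independence this event has probability at least $\frac{3j}{10}\cdot\frac35=\frac{9j}{50}$. When it occurs, no edge of $A$ at $v$ is in $L$. Then $s(v)\ge w_{o(v)}\ge a_v$, whether or not $o(v)\in A$. Since $s(v)\ge0$ always and $\frac9{50}>\frac3{20}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a piece $C$, apply Lemma~\ref{lem:key} to $A_C$ and $U_C$, and let $N_C$ be the corresponding set $N$. Let $v\in N_C\cap U_C$. By Lemma~\ref{lem:local}, every edge $f\notin\OPT$ at $v$ has $w_f>\frac25a_v>\frac3{10}a_v$. There are two cases.
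\begin{itemize}
\item Suppose that $v=\phi(u)$ for a port $u\notin V(\OPT)$. Then $\frac3{10}a_v\le\rho(u)$. Such vertices contribute at most $\rho(C)$ in total.
\item Otherwise $v$ is itself a port of $C$, and it is incident to $n_v\ge1$ edges of $C\setminus\OPT$. Since $\deg_C(v)\le n_v+4\le5n_v$, we have
\[
 \frac3{10}a_v\le\frac1{n_v}\sum_{f\in C\setminus\OPT,\ f\ni v}w_f
 \le5\sum_{f\in C\setminus\OPT,\ f\ni v}\frac{w_f}{\deg_C(v)} .
\]
\end{itemize}
Multiply by $x_C$ and sum over all pieces. By Lemma~\ref{lem:anchor}, the first case contributes at most $3\eps Y$. By~\eqref{eq:rare}, and since an edge has two endpoints, the second contributes at most $10\eps Y$. Combining this with~\eqref{eq:master} and Lemmas~\ref{lem:anchor} and~\ref{lem:key}, we conclude that
\[
 w(\OPT)\le X+\bigl(\theta(1+3\eps)+13\eps\bigr)Y\le X+(\theta+16\eps)Y .
\]
The choice of $h$ makes $\theta+16\eps<1$. Lemma~\ref{lem:criterion} and Corollary~\ref{cor:robust} finish the proof.
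\end{proof}

\section{Lower bounds for stable instances}\label{sec:lower}

\subsection{Stable instances on which the relaxation is not integral}

\begin{theorem}\label{thm:gap}
Let $d\ge5$ and $1\le\gamma<\frac{d-1}{d-2}$. There is a $\gamma$-stable metric instance in which all Steiner vertices of $\OPT$ have degree $d$, and on which $\mathrm{LP}_h$ has value less than $w(\OPT)$ for every $h$.
\end{theorem}

The construction has random layers of very different sizes, an idea that Pyber, R\"odl and Szemer\'edi~\cite{PRS} used to build dense graphs without $3$-regular subgraphs.

Fix a rational $c$ with $\gamma<c<\frac{d-1}{d-2}\le\frac43$. A \emph{gadget} is a complete $(d-1)$-ary tree with $m$ leaves, together with an edge from its top vertex to $r$. Its edges have length $1$, and there are $g=\frac{(d-1)m-1}{d-2}$ of them. Choose $m$ and $K\ge2$ large, and $\eta>0$ small, so that
\begin{equation}\label{eq:params}
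 c(K+1)<(1-\eta)Kg/m .
\end{equation}
Let $\beta_i=4^{i-K-1}$ for $1\le i\le K$, and let $n$ be a large $4^K$-th power. Layer $i$ consists of $n^{1-\beta_i}$ gadgets, and different gadgets share only $r$. The terminals are $r$ and the leaves of the gadgets. Add $n$ Steiner vertices, called \emph{hubs}. Join each hub to $r$ and to one uniformly random leaf of each layer, by edges of length $c$. All choices are independent. Call the resulting graph $G$, and let $w$ be its shortest-path metric.

For a set $F$ of hubs and a gadget $Z$, let $j_Z(F)$ be the number of leaves of $Z$ that have a neighbor in $F$. The next lemma is proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $n\to\infty$:
\begin{enumerate}
\item every leaf of layer $i$ is adjacent to at least $\Delta_i=(1-\eta)n^{\beta_i}/m$ hubs, for every $i$;
\item every set $F$ of hubs satisfies $\sum_Z(j_Z(F)-1)_+\le3|F|$.
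\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix a graph $G$ with both properties, and let $\OPT$ be the union of the gadgets.

\emph{Stability.} Let $w'$ be obtained from $w$ by multiplying the weights on $\OPT$ by $c$. We show that $w'(T)\ge w'(\OPT)$ for every Steiner tree $T$. This means that $w(T\setminus\OPT)\ge c\,w(\OPT\setminus T)$, which implies $\gamma$-stability because $\gamma<c$ and all weights are positive.

Subdivide each edge of $T$ according to a shortest path in $G$. Edges of $G$ are not subdivided, as their lengths lie in $[1,2)$. We get a tree $\widetilde T$ whose vertices and edges are copies of those of a connected subgraph $G_T$ of $G$. Each edge of $\widetilde T$ contributes $c$ to $w'(T)$, with one exception: a copy of a gadget edge that is incident to a subdivision vertex contributes $1$. The saving at one subdivision vertex is at most $2(c-1)\le c/2$. Give mass $\frac12$ to each subdivision vertex that is a copy of a vertex of $\OPT$, and mass $1$ to all other vertices of $\widetilde T$. Then $w'(T)\ge c\,(\text{total mass}-1)$.

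Call a vertex of $\OPT$ \emph{absent} if it has no copy, and \emph{light} if its only copy is a subdivision vertex. Such vertices are Steiner vertices. The copies of any non-light vertex of $G_T$ have total mass at least $1$. Let $F$ be the set of hubs in $G_T$, and let gadget $Z$ have $a_Z$ absent and $l_Z$ light vertices. Since $w'(\OPT)=c(|V(\OPT)|-1)$, we get
\begin{equation}\label{eq:mass}
 w'(T)-w'(\OPT)\ge c\Bigl(|F|-\sum_Z\bigl(a_Z+l_Z/2\bigr)\Bigr).
\end{equation}

Consider a gadget with $a_Z+l_Z>0$, and count its edges that are missing from $G_T$. We count four missing child edges for each absent vertex. A light vertex has exactly $d-2\ge3$ missing edges, and we count two of its missing child edges. An absent or light vertex of minimum depth has one further missing edge that has not been counted. So at least $4a_Z+2l_Z+1$ edges are missing, while $a_Z$ vertices are missing. Hence the forest $Z\cap G_T$ has at least $3a_Z+2l_Z+1$ components that avoid $r$. As $G_T$ is connected, each of them contains a leaf of $Z$ with a neighbor in $F$.

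Thus $a_Z+l_Z/2\le(j_Z(F)-1)_+/3$ for every gadget. By Lemma~\ref{lem:random}, the right side of~\eqref{eq:mass} is nonnegative.

\emph{The fractional solution.} Lemma~\ref{lem:feasible} applies to every gadget $Z$, and to the star $S$ of $G$ around every hub. With $\tau=1/\Delta_K$, put
\[
 x=\tau\sum_S x^S+\sum_{i=1}^K\ \sum_{Z\text{ in layer }i}(1-\tau\Delta_i)\,x^Z .
\]
Constraints~\eqref{eq:balance} and~\eqref{eq:rare} are homogeneous, so $x$ satisfies them. The trees containing any given terminal have total coefficient at least $1$, which gives~\eqref{eq:cut}. The cost of $x$ is
\[
 w(\OPT)+\tau n\bigl(c(K+1)-(1-\eta)Kg/m\bigr),
\]
which is less than $w(\OPT)$ by~\eqref{eq:params}.
\end{proof}

The stars and gadgets above are full components. So the same coefficients show that the unrestricted hypergraphic relaxation is not integral on these instances either.

\subsection{Computational hardness of stable instances}

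We use the following consequence of the smooth and strong PCPs of Paradise~\cite{Par} and the Valiant--Vazirani reduction. It is stated in the full version of the paper of Friggstad, Khodamoradi and Salavatipour~\cite{FKS}, who applied it to stable $k$-means.

\begin{theorem}[\cite{Par,FKS}]\label{thm:pcp}
There are constants $B$ and $s>0$ with the following property. Every language in $\mathtt{NP}$ has a randomized polynomial-time reduction to CNF formulas with at most $B$ variables per clause and at most $B$ occurrences per variable, such that:
\begin{enumerate}
\item a no-instance is always mapped to an unsatisfiable formula;
\item with at least inverse-polynomial probability, a yes-instance is mapped to a formula with a unique satisfying assignment, and every assignment that differs from it on a $\delta$ fraction of the variables violates at least an $s\delta$ fraction of the clauses.
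\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hard}
There is a constant $\gamma_0>1$ such that, unless $\mathtt{NP}=\mathtt{RP}$, no polynomial-time algorithm solves all $\gamma_0$-stable instances of metric Steiner Tree, even with weights in $\{1,2\}$.
\end{theorem}
\begin{proof}
Take a formula from Theorem~\ref{thm:pcp}. We may assume that every variable occurs and that no clause is empty. Call the variables and clauses \emph{items}, and let $\nu$ be their number. We use a standard exact-cover encoding. The terminals are $r$, the items, and two terminals $(c,z,0)$ and $(c,z,1)$ for each occurrence of a variable $z$ in a clause $c$. Each item owns some Steiner vertices:
\begin{itemize}
\item A variable $z$ owns one for each $b\in\{0,1\}$. It \emph{covers} $z$ and all terminals $(c,z,b)$.
\item A clause $c$ owns one for each satisfying assignment $\alpha$ of its variables. It covers $c$ and all terminals $(c,z,1-\alpha_z)$.
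\end{itemize}
A Steiner vertex is at distance $1$ from $r$ and from the terminals it covers. All other distances are $2$.

Let $T$ be a Steiner tree with Steiner vertex set $S$ and with $\ell$ edges of weight $2$. Put
\[
 \Delta=w(T)-(|R|-1+\nu)=|S|-\nu+\ell .
\]
If a terminal other than $r$ is not covered by $S$, its parent edge has weight $2$. So, if item $i$ owns $s_i$ vertices of $S$, then
\[
 \Delta\ge\sum_i(s_i-1)_+ +\#\{\text{uncovered terminals }(c,z,b)\}\ge0 .
\]
Call an occurrence $(c,z)$ \emph{good} if $s_c=s_z=1$ and the two corresponding vertices of $S$ give $z$ the same value. An occurrence that is not good has $s_c\ge2$, or $s_z\ge2$, or an uncovered terminal. Hence all but $O(\Delta)$ occurrences are good. Here and below, the hidden constants depend only on $B$ and $s$. Read an assignment from the variables with $s_z=1$, and extend it arbitrarily. It satisfies every clause whose occurrences are all good, so it violates $O(\Delta)$ clauses. In particular, a tree with $\Delta=0$ exists only if the formula is satisfiable.

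Now suppose that the formula is as in part 2 of Theorem~\ref{thm:pcp}. The satisfying assignment selects a set $S^*$ of $\nu$ Steiner vertices that covers each terminal other than $r$ exactly once. Let $\OPT$ consist of all edges of weight $1$ at $S^*$. It is a Steiner tree with $\Delta=0$, and all its leaves are terminals.

There are at most $B$ times as many variables as clauses. So the assignment read from $T$ differs from the satisfying one on $O(\Delta)$ variables. It follows that $|S\setminus S^*|+|S^*\setminus S|=O(\Delta)$, and then $\ell=\Delta+\nu-|S|=O(\Delta)$. Every edge of weight $1$ in $T\setminus\OPT$ is incident to $S\setminus S^*$, and a Steiner vertex has at most $B+2$ such edges. Hence $w(T\setminus\OPT)\le\kappa\Delta$ for a constant $\kappa>0$. If $T\neq\OPT$, then $T\setminus\OPT\ne\emptyset$, so $\Delta>0$ and $w(\OPT\setminus T)=w(T\setminus\OPT)-\Delta<\kappa\Delta$. Therefore
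\[
 w(T\setminus\OPT)=w(\OPT\setminus T)+\Delta>(1+1/\kappa)\,w(\OPT\setminus T),
\]
and the instance is $\gamma_0$-stable for $\gamma_0=1+1/\kappa$.

Given an algorithm for $\gamma_0$-stable instances, run it up to its time bound and accept if it outputs a Steiner tree with $\Delta=0$. Polynomially many independent repetitions of the reduction give an $\mathtt{RP}$ algorithm for the language.
\end{proof}

\section{Summary and open problems}\label{sec:summary}

We showed that metric Steiner Tree can be solved exactly at every fixed stability above $7/5$, and that some constant stability above $1$ is necessary unless $\mathtt{NP}=\mathtt{RP}$. The threshold of our relaxation lies between $4/3$ and $7/5$. By Theorem~\ref{thm:degree} and Lemma~\ref{lem:local}, determining it is a question about Steiner vertices of degree four. We do not know whether another algorithm, possibly a non-robust one, can go below $4/3$. The exponent of our running time is a very large constant that depends on $\gamma$, and it would be interesting to know whether the much smaller bidirected cut relaxation is integral for some $\gamma<2$. The same questions can be asked for Steiner Forest.

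\appendix
\section{Missing proofs}

\subsection{Proofs from Section~\ref{sec:degree}}\label{app:star}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Assume that $v=0$. Put $\lambda_i=1/\|u_i\|$, $\Lambda=\sum_i\lambda_i$ and $A=\sum_i\|u_i\|$. By Cauchy--Schwarz, $\Lambda A\ge d^2$. Let $\pi_{ij}=(\lambda_i+\lambda_j)/\Lambda$. For a nonempty set $I$ of indices, the sum of $\pi_{ij}$ over the pairs in $I$ is $(|I|-1)\sum_{i\in I}\lambda_i/\Lambda\le|I|-1$, with equality when $I$ contains all indices. So $\pi$ lies in the spanning tree polytope, and some spanning tree has length at most $\sum_{i<j}\pi_{ij}\|u_i-u_j\|$. We have
\[
 \sum_{i<j}\frac{\pi_{ij}^2}{\lambda_i\lambda_j}=\frac{d(d-2)+\Lambda A}{\Lambda^2},\qquad
 \sum_{i<j}\lambda_i\lambda_j\|u_i-u_j\|^2=\Lambda A-\Bigl\|\sum_i\lambda_iu_i\Bigr\|^2\le\Lambda A .
\]
By Cauchy--Schwarz again, the squared length of that tree is at most
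\[
 A^2+d(d-2)\frac A\Lambda\le A^2\Bigl(1+\frac{d-2}d\Bigr)=\Bigl(2-\frac2d\Bigr)A^2 .\qedhere
\]
\end{proof}

\subsection{Proofs from Section~\ref{sec:lower}}\label{app:random}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
The number of hubs adjacent to a leaf of layer $i$ is binomial with mean $n^{\beta_i}/m$. Part 1 follows from the Chernoff bound and a union bound over the $O(n)$ leaves.

For part 2, let $|F|=f=n^{1-\beta}\ge1$. Call layer $i$ \emph{low} if $\beta_i\le\beta/3$. The first layer that is not low, if there is one, contributes at most $f$ to the sum. Every later layer has $\beta_i\ge\beta+\beta_1$, and so has at most $mfn^{-\beta_1}$ leaves. For large $n$, the later layers together contribute at most $f/4$.

It remains to show that the low layers contribute at most $7f/4$. We may assume that a low layer exists, so $\beta\ge3\beta_1$. Expose the at most $Kf$ choices made by the hubs of $F$ in the low layers, one at a time. Call a choice a \emph{repeat} if it falls in a gadget hit by an earlier choice. The contribution of the low layers is at most the number of repeats. Given the earlier choices, a choice in a low layer $i$ is a repeat with probability at most $f/n^{1-\beta_i}\le n^{-2\beta/3}$. So there are more than $7f/4$ repeats with probability at most $2^{Kf}n^{-7\beta f/6}$. There are at most $(en^\beta)^f$ sets $F$ of size $f$. Since $\beta/6\ge\beta_1/2$, the total failure probability is at most
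\[
 \sum_{f\ge1}\bigl(e\,2^Kn^{-\beta_1/2}\bigr)^f=o(1).\qedhere
\]
\end{proof}

\end{document}
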